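\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Vecchia Gaussian processes: a short proof of the\\ posterior contraction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
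Vecchia approximations make Gaussian process (GP) regression scalable by letting each value of the process depend on a few parents in a directed acyclic graph (DAG). Szabo and Zhu showed that, for Mat\'ern processes on layered norming DAGs, the resulting posterior contracts at the minimax rate after rescaling. Their proof passes through determinant expansions, small ball probabilities, the concentration function and metric entropy.

We give a short, self-contained proof that needs none of these. One Cauchy--Schwarz inequality, applied to bumps and to cut-off monomials, controls the conditional distributions. Splitting the innovations at a single layer then bounds the bias and the effective dimension, and conjugacy gives the rate as a finite-sample risk bound. The same estimates and an explicit Gaussian integral give adaptation under hierarchical priors. Two hypotheses of the original statements have to be tightened, as we show by example.
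\end{abstract}

\section{Introduction}

\subsection{Background and related work}
Gaussian processes are standard priors in spatial statistics and machine learning, but their exact posterior costs $O(n^3)$ operations for $n$ observations. The approximation of Vecchia \cite{vecchia} writes the joint density as a product of conditional densities and keeps only a small \emph{parent set} in each condition. The result is again a GP, whose density can be evaluated in linear time when the parent sets have bounded size \cite{datta,katzfuss}.

Much of the theory compares this process with the original, or \emph{mother}, GP, and lets the parent sets grow with $n$ \cite{schafer,kang}. Szabo and Zhu \cite{SZ} studied it as a prior in its own right. They proved that parent sets of fixed size suffice for optimal recovery of a H\"older function. Their main theorem \cite[Theorem 3]{SZ} gives the contraction rate of a Vecchia Mat\'ern prior with arbitrary scale parameters, and \cite[Theorem 4]{SZ} gives adaptation when these parameters have a prior. Contraction rates for a different scheme, which sparsifies the covariance matrix, were obtained recently in \cite{KSS}.

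The proof in \cite{SZ}, the only one we know of, has two parts. The local part studies derivatives of conditional Mat\'ern kernels, finds the limit of the kriging weights by expanding determinants, and bounds interpolation errors by induction on the smoothness. The global part proves centered and decentered small ball estimates and applies the general theory of \cite{vdVvZ}. Adaptation further requires a comparison of reproducing kernel Hilbert spaces, Borell's inequality and an entropy bound.

\subsection{Our contributions}
We shorten both parts. No result of \cite{SZ} and no general contraction theorem is used.

\subsubsection{Probabilistic properties}
The kriging error at a point is a signed measure with finite support. We apply it to two kinds of test functions. Bumps bound its total variation, and cut-off monomials show that its low order moments are small. By Taylor's formula, these two facts bound the kriging error of a H\"older function. They also compare kriging with polynomial interpolation, because the difference between a Lagrange weight and a kriging weight \emph{is} the kriging error of a Lagrange polynomial.

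Several ingredients are borrowed. Bounding the kriging variance through polynomial reproduction is classical \cite{WS,wendland}, and so are bump estimates; see, for instance, \cite{HNRW}. The convergence of kernel interpolation to polynomial interpolation is known as the flat limit \cite{DF,song,BU}. From \cite{SZ} we keep the idea of treating recursive kriging as a summable perturbation of recursive polynomial interpolation, which has a counterpart for subdivision schemes \cite{DL}. We also keep their approximation of the true function by its first innovations.

\subsubsection{Statistical properties}
For fixed scale parameters the posterior is Gaussian, and we compute its risk directly, as is done for other priors in \cite{KvdVvZ,SvdV}. This needs no spectral information on the Vecchia covariance: the coarse layers have small rank and the fine layers have small trace. All three terms of the rate in \cite{SZ} come from one choice of the dividing layer. For the hierarchical prior we combine the usual remaining mass argument \cite{GGvdV} with the log-determinant formula for the marginal likelihood, as in \cite{SKF}, and discretize the scale parameters, as in \cite{SZ}.

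For noninteger regularity $\alpha$, Theorem \ref{thm:main} gives the main theorem of \cite{SZ} for all values of the scale parameters. For integer $\alpha$ it gives the same rate, with at most the same logarithmic factor, whenever the time scale satisfies $\tau\ge e^{-\ln^2n}$. For smaller $\tau$ our bound remains valid but the rate printed in \cite{SZ} can fail. Likewise, the adaptation theorem is false unless the constants in its hyperprior condition are specified. We prove it with such a specification, which covers the concrete hyperprior of \cite{SZ}. Section \ref{sec:disc} gives the two counterexamples.

\subsection{Notation}
Fix $0<\beta\le\alpha$, and let $\ua$ be the largest integer strictly below $\alpha$. The unit ball of the H\"older space of order $\beta$ on $[0,1]^d$ is $C_1^\beta$. Functions on the design are identified with vectors in $\R^n$. We write $|\cdot|$ for the Euclidean norm and $\|f\|_{2,n}=|f|/\sqrt n$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_\infty$ is the largest absolute row sum. For a finitely supported signed measure $\mu$, we write $\mu(g)=\int g\,d\mu$, $\|\mu\|_1$ for its total variation and $\hat\mu$ for its Fourier transform. Put
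\[
\ell(r)=1\quad(\alpha\notin\mathbb N),\qquad \ell(r)=\ln(e+1/r)\quad(\alpha\in\mathbb N).
\]
Unless stated otherwise, constants, including those in $\lesssim$ and $\asymp$, depend only on $\alpha,\beta,d$, the noise level and the constants of Conditions \ref{c:layer} and \ref{c:norm}.

\subsection{Organization of the paper}
Sections \ref{sec:model} and \ref{sec:dag} recall the model and the DAGs. Section \ref{sec:prob} states the estimates on the prior, and Section \ref{sec:bnp} states the contraction results. Section \ref{sec:disc} discusses the hypotheses. The proofs are in the Appendix, in the order of the statements.

\section{Vecchia approximations of Gaussian processes}\label{sec:model}

\subsection{Gaussian process regression}
The data $\D_n$ consist of distinct fixed points $\X_n=\{X_1,\dots,X_n\}\subset[0,1]^d$ and responses
\[
Y_i=f_0(X_i)+\eps_i,\qquad \eps_i\overset{\rm iid}{\sim}N(0,\sigma^2),\qquad f_0\in C_1^\beta .
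\]
As in the proofs of \cite{SZ}, $\sigma$ is known, except in Proposition \ref{prop:sigma}. Let $Z$ be the centered Mat\'ern process with regularity $\alpha$ and unit variance. Its covariance $K(x,y)$ decays exponentially in $|x-y|$, and its spectral density is proportional to $(1+|\xi|^2)^{-\alpha-d/2}$. The mother GP is $x\mapsto sZ_{\tau x}$, with $\tau,s>0$, and we abbreviate $\rho=\tau^\alpha s$. For a finitely supported signed measure $\mu$, define
\begin{equation}\label{eq:spec}
\|\mu\|_\tau^2:=\Var\mu(Z_{\tau\cdot})
=c_{\alpha,d}\int_{\R^d}|\hat\mu(\xi)|^2\,\frac{\tau^{2\alpha}}{(\tau^2+|\xi|^2)^{\alpha+d/2}}\,d\xi .
\end{equation}

\subsection{Vecchia Gaussian processes}
Each $X_i$ has a parent set $\pa(X_i)\subset\{X_1,\dots,X_{i-1}\}$. The kriging weights $b_{ik}$, which vanish unless $X_k\in\pa(X_i)$, are those for which
\[
\lambda_i=\delta_{X_i}-\sum_kb_{ik}\delta_{X_k}\qquad\text{minimizes}\qquad v_i=\|\lambda_i\|_\tau^2 .
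\]
Note that $0<v_i\le1$. Under the Vecchia prior, the \emph{innovations} $\lambda_i(f)$ are independent $N(0,s^2v_i)$ variables. Hence the prior on the design is $N(0,\Sigma)$, where
\[
\Sigma=GDG^T,\qquad G=(I-B)^{-1},\qquad B=(b_{ik}),\qquad D=\mathrm{diag}(s^2v_i).
\]
The posterior is $N(SY,\sigma^2S)$, with $S=\Sigma(\Sigma+\sigma^2I)^{-1}$. The values of the process outside $\X_n$ play no role for the norm $\|\cdot\|_{2,n}$.

\section{Layered norming DAGs}\label{sec:dag}
The two conditions of \cite{SZ} are assumed throughout. Their constants do not depend on $n$.

\begin{condition}[Layered]\label{c:layer}
The design is partitioned into nonempty layers $\N_0,\dots,\N_J$, and is enumerated layer by layer. Parents of a point lie in earlier layers. For some $\gamma>1$ and $c_d>0$, the points of $\N_0\cup\dots\cup\N_j$ are $c_dh_j$-separated in the maximum norm, where $h_j=\gamma^{-j}$.
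\end{condition}

\begin{condition}[Norming]\label{c:norm}
There are $i_0,c_L,c_N$ such that every $X_i\in\N_j$ with $i\ge i_0$ has $\binom{\ua+d}{d}$ parents, which lie together with $X_i$ in a cube $\mathcal C$ of side at most $c_Lh_j$, and
\[
\sup_{\mathcal C}|Q|\le c_N\max_{\pa(X_i)}|Q|\qquad\text{for all polynomials $Q$ of degree at most $\ua$.}
\]
\end{condition}

By separation, the layers up to $j$ contain $O(h_j^{-d})$ points. Let $j_0<i_0$ be the last layer containing an index below $i_0$. Then $h_j\asymp1$ for $j\le j_0$, and all parent sets have bounded size.

For $X_i$ in a layer $j>j_0$, evaluation on $\pa(X_i)$ is injective on the polynomials of degree at most $\ua$, hence bijective by counting dimensions. Let $L_{ik}$ be the corresponding Lagrange polynomials, and let $p_{ik}=L_{ik}(X_i)$. They are bounded by $c_N$ on a cube that contains $X_i$ and has side between $c_dh_j$ and $c_Lh_j$. Equivalence of norms therefore gives
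\begin{equation}\label{eq:lag}
L_{ik}(x)=\sum_{|a|\le\ua}c_a\Big(\frac{x-X_i}{h_j}\Big)^a,\qquad |c_a|\lesssim1 ,
\end{equation}
where $a$ is a multi-index of order $|a|$.

Let $P_j$ extend a function from the layers up to $j$ to the layers up to $j+1$, using the weights $p_{ik}$. Let $\vartheta_n\ge1$ be the largest of $1$ and the norms $\|P_{j_2}\cdots P_{j_1}\|_\infty$, for $j_0\le j_1\le j_2<J$. This is at most the constant $\vartheta_n$ of \cite{SZ}, where all $j_1\ge0$ are allowed.

\section{Probabilistic properties}\label{sec:prob}

\subsection{Conditional distribution}
The first lemma is our test function inequality. The second collects what we need about a single conditional distribution.

\begin{lemma}\label{lem:test}
For $\phi\in C_c^\infty(\R^d)$, $x\in\R^d$, $0<t\le1/\tau$ and any finitely supported signed measure $\mu$,
\[
\big|\mu\big(\phi((\cdot-x)/t)\big)\big|\le C_\phi\,(\tau t)^{-\alpha}\|\mu\|_\tau .
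\]
\end{lemma}

\begin{lemma}\label{lem:local}
Let $X_i\in\N_j$, and write $h=h_j$, $r=\tau h$ and $\kappa=(\alpha-\ua)/2$.
\begin{enumerate}
\item[(a)] Every signed measure $\mu$ on $\{X_i\}\cup\pa(X_i)$ satisfies $\|\mu\|_1\lesssim(r\wedge1)^{-\alpha}\|\mu\|_\tau$.
\item[(b)] If $j>j_0$, then $v_i\lesssim r^{2\alpha}\ell(r)$.
\item[(c)] We have $|\lambda_i(f_0)|\lesssim\sqrt{v_i}\,(1+\tau^{-\alpha}h^{\beta-\alpha})$.
\item[(d)] If $j>j_0$, then $\sum_k|b_{ik}-p_{ik}|\lesssim r^\kappa$ for $r\le1$, and $\sum_k|b_{ik}|\lesssim r^{-\kappa}$ for $r>1$.
\end{enumerate}
\end{lemma}

Part (c) bounds the innovation of $f_0$ relative to its prior standard deviation. This is why we never need matching upper and lower bounds for $v_i$.

\subsection{Recursive interpolation}
Let $E_j$ be the coordinate projection onto $\N_j$. The matrix $GE_j$ propagates innovations from layer $j$ to the whole design.

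\begin{lemma}\label{lem:stable}
There is a constant $c$ such that $\|GE_j\|_\infty\le\tilde\vartheta_n:=\vartheta_ne^{c\vartheta_n}$ for all $j>j_0$ and $\tau>0$.
\end{lemma}

\subsection{Bias and effective dimension}
The posterior risk is governed by the effective dimension $\tr S$ and by
\begin{equation}\label{eq:Delta}
\Delta:=f_0^T(I-S)f_0=\min_{g\in\R^n}\big\{|f_0-g|^2+\sigma^2g^T\Sigma^{-1}g\big\}.
\end{equation}
Put $\Theta=\tilde\vartheta_n\,\ell(\tau n^{-1/d})^{1/2}$, so that $\Theta=\tilde\vartheta_n$ for noninteger $\alpha$.

\begin{lemma}\label{lem:global}
For all $\tau,s>0$ and $h\in[n^{-1/d},1]$,
\begin{align}
\Delta&\lesssim\big((\tau h)^{2\alpha}+h^{2\beta}\big)\big(n\Theta^2+\rho^{-2}h^{-2\alpha-d}\big),\label{eq:bias}\\
\tr S&\lesssim1+(n\Theta^2\rho^2)^{d/(2\alpha+d)}.\label{eq:trace}
\end{align}
\end{lemma}

\subsection{Dependence on the scale parameters}
The next lemma is used only for adaptation, where crude polynomial bounds are enough.

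\begin{lemma}\label{lem:cont}
Suppose $\vartheta_n=O(1)$, and fix $a>0$. There is a constant $C$ such that, for $n\ge2$ and $\theta=(\tau,s)$, $\theta'=(\tau',s')$ in $[n^{-a},n^a]^2$,
\[
\|\Sigma_\theta\|\le n^C,\qquad\|\Sigma_\theta-\Sigma_{\theta'}\|\le n^C|\theta-\theta'|^{1/2}.
\]
\end{lemma}

\section{Bayesian nonparametrics}\label{sec:bnp}

\subsection{Posterior contraction rates}

\begin{theorem}\label{thm:main}
Let $f_0\in C_1^\beta$ with $\beta\le\alpha$, and assume Conditions \ref{c:layer} and \ref{c:norm}. For all $n$ and all $\tau,s>0$,
\[
\E_{f_0}\int\|f-f_0\|_{2,n}^2\,d\Pi(f\mid\D_n)\lesssim\epsilon_n^2,
\]
where
\begin{equation}\label{eq:rate}
\begin{split}
\epsilon_n=\max\Big\{&(ns^2\tau^{-d})^{-\frac{\alpha}{2\alpha+d}}\Theta^{\frac d{2\alpha+d}},\quad
n^{-\frac\beta{2\alpha+d}}(\tau^\alpha s)^{-\frac{2\beta}{2\alpha+d}}\Theta^{\frac{2(\alpha-\beta)+d}{2\alpha+d}},\\
&n^{-\frac\alpha{2\alpha+d}}(\tau^\alpha s)^{\frac d{2\alpha+d}}\Theta^{\frac d{2\alpha+d}}\Big\}.
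\end{split}
\end{equation}
In particular, $\Pi(\|f-f_0\|_{2,n}>M_n\epsilon_n\mid\D_n)\to0$ in probability for every $M_n\to\infty$.
\end{theorem}

The rate in \cite[Theorem 3]{SZ} is \eqref{eq:rate} with $\tilde\vartheta_n$ in place of $\Theta$, multiplied by
\[
\Lambda_n=1\quad(\alpha\notin\mathbb N),\qquad\Lambda_n=\ln n\quad(\alpha\in\mathbb N).
\]
For noninteger $\alpha$ the two rates coincide. For integer $\alpha$ and $\tau\ge e^{-\ln^2n}$ we have $\Theta\lesssim\tilde\vartheta_n\ln n$. All powers of $\Theta$ in \eqref{eq:rate} are below one, so our rate is then at least as fast. Substitution in \eqref{eq:rate} gives the minimax rate under oracle rescaling. Here and below, $\rho_n=n^{(\alpha-\beta)/(2\beta+d)}$.

\begin{corollary}\label{cor:oracle}
Suppose $\vartheta_n=O(1)$ and, if $\alpha\in\mathbb N$, that $\tau\ge e^{-\ln^2n}$. If $\tau\asymp s\asymp1$, then $\epsilon_n\lesssim n^{-\beta/(2\alpha+d)}\Lambda_n$. If $\tau^\alpha s\asymp\rho_n$ and $s\gtrsim1$, then $\epsilon_n\lesssim n^{-\beta/(2\beta+d)}\Lambda_n$.
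\end{corollary}

The model in \cite{SZ} also allows a prior on the noise variance. This does not affect the rate.

\begin{proposition}\label{prop:sigma}
If $\epsilon_n\to0$, the last assertion of Theorem \ref{thm:main} remains true when $\sigma^2$ is unknown and has any fixed prior on $(0,\infty)$, independent of $f$.
\end{proposition}

\subsection{Adaptation with hierarchical Bayes}
Now let $\theta=(\tau,s)$ have a prior $\pi$, which may depend on $n$. Put $N_n=n^{d/(2\beta+d)}$ and
\[
T_0=\{s\ge1,\ \rho_n\le\tau^\alpha s\le2\rho_n\},\qquad
T=\{\tau\ge1/n,\ s\ge1/n,\ \tau^\alpha s\le A\rho_n\Lambda_n^{\alpha/d+1/2}\}.
\]

\begin{condition}[Hyperprior]\label{c:hyper}
For constants $C_0,L>0$ and $A\ge2$, and all large $n$,
\[
\pi(T_0)\ge e^{-C_0N_n\Lambda_n},\qquad\pi(T^c)\le e^{-LN_n\Lambda_n}.
\]
\end{condition}

\begin{theorem}\label{thm:adapt}
Let $f_0\in C_1^\beta$ with $\beta\le\alpha$, and assume Conditions \ref{c:layer} and \ref{c:norm} and $\vartheta_n=O(1)$. For each $C_0$ there is an $L$ with the following property. If Condition \ref{c:hyper} holds with some $A$, then for a sufficiently large constant $M$,
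\[
\Pi\big(\|f-f_0\|_{2,n}>Mn^{-\frac\beta{2\beta+d}}\Lambda_n\mid\D_n\big)\to0\quad\text{in probability.}
\]
\end{theorem}

The hyperprior of \cite[Corollary 2]{SZ}, which does not involve $\beta$, is a special case.

\begin{corollary}\label{cor:adapt}
Let $s=1$, and let $\tau$ have a density proportional to $e^{-H_n(\tau)}$ on $[1,\infty)$, where $H_n(\tau)\asymp(n\tau^{2\alpha})^{d/(2\alpha+d)}$. If $\vartheta_n=O(1)$, the conclusion of Theorem \ref{thm:adapt} holds for every $\beta\le\alpha$.
\end{corollary}

\section{Discussion}\label{sec:disc}
Both examples below use $d=1$, $\sigma=1$ and $\X_n=\{k/n:0\le k<n\}$, with $n=4^q$. Let $\N_0=\{0\}$, and let $\N_j$ consist of the odd multiples of $2^{-j}$. The only parent of $x\in\N_j$ is $x-2^{-j}$. For $\alpha\le1$, Conditions \ref{c:layer} and \ref{c:norm} hold and $\vartheta_n=1$.

\subsection{Integer regularity}
The logarithm in $\Theta$ involves $\tau$, whereas the one in \cite[Theorem 3]{SZ} does not. Some dependence on $\tau$ is unavoidable.

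\begin{example}\label{ex:int}
For $\alpha=\beta=1$ and $s=1/\tau$, there is a sequence $\tau_n\to0$ for which the posterior is inconsistent, although the rate printed in \cite{SZ} is $n^{-1/3}\ln n$.
\end{example}

\subsection{The hyperprior condition}
Condition 3 of \cite{SZ} asks that each of the events $\{\tau^\alpha s>\rho_n\}$, $\{\tau<n^{-\beta/(2\beta+d)}\ln^2n\}$ and $\{s<1/n\}$ have mass at most $e^{-cN_n}$, with $c>0$ unspecified. Its use in the proof there also requires $\pi(T_0)\ge e^{-CN_n}$; the statement has a union in place of the intersection defining $T_0$. A remaining mass argument needs the discarded set to have much less mass than $T_0$. This is why Condition \ref{c:hyper} has a large constant $L$ and, in exchange, a free constant $A$. It also makes explicit the logarithms for integer $\alpha$, a case whose proof is not written out in \cite{SZ}. Without a requirement on the constants, the theorem fails.

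\begin{example}\label{ex:hyper}
For $\alpha=\beta=1/2$ and $f_0=0$, there are hyperpriors satisfying all four bounds above for which the posterior stays at distance at least a constant times $n^{-1/8}$ from $f_0$. The minimax rate is $n^{-1/4}$.
\end{example}

\subsection{Stability of polynomial interpolation}
As in \cite{SZ}, the constant $\vartheta_n$ is part of the rate in the main theorem, and its boundedness is a hypothesis of the other rate statements. It equals one for $\alpha\le1$. Bounding it for particular designs and larger $\alpha$ is a separate question, studied for grids in \cite{SZ}, to which we add nothing.

\appendix

\section{Proofs of the lemmas in Section \ref{sec:prob}}

\subsection{Proof of Lemma \ref{lem:test}}
By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{eq:spec}, the square of the left side is at most a constant times $\|\mu\|_\tau^2$ times
\[
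\int t^{2d}|\hat\phi(t\xi)|^2\,\frac{(\tau^2+|\xi|^2)^{\alpha+d/2}}{\tau^{2\alpha}}\,d\xi
=(\tau t)^{-2\alpha}\int|\hat\phi(\xi)|^2(\tau^2t^2+|\xi|^2)^{\alpha+d/2}\,d\xi .
\]
The last integral is bounded, since $\tau t\le1$. \qed

\subsection{Proof of Lemma \ref{lem:local}}
(a) Fix $\phi$ supported in $(-c_d,c_d)^d$ with $\phi(0)=1$, and take $t=h\wedge\tau^{-1}$. By separation, $\mu(\phi((\cdot-x)/t))=\mu(\{x\})$ for each $x\in\{X_i\}\cup\pa(X_i)$. Apply Lemma \ref{lem:test} and sum over these boundedly many points.

(b) The measure $\nu=\delta_{X_i}-\sum_kp_{ik}\delta_{X_k}$ has bounded total variation, is supported within distance $O(h)$ of $X_i$, and annihilates polynomials of degree at most $\ua$. Taylor's formula gives $|\hat\nu(\xi)|\lesssim(1\wedge h|\xi|)^{\ua+1}$. By minimality of $v_i$ and the substitution $\xi\mapsto\xi/h$ in \eqref{eq:spec},
\[
v_i\le\|\nu\|_\tau^2\lesssim r^{2\alpha}\int\frac{(1\wedge|\xi|)^{2\ua+2}}{(r^2+|\xi|^2)^{\alpha+d/2}}\,d\xi\lesssim r^{2\alpha}\ell(r).
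\]
Indeed, the integral over $|\xi|>1$ is bounded. On $|\xi|\le1$ the integrand is at most the integrable function $|\xi|^{2(\ua+1-\alpha)-d}$ if $\alpha\notin\mathbb N$, and at most $(r^2+|\xi|^2)^{-d/2}$ if $\alpha\in\mathbb N$.

For (c) and (d) we first record a moment bound. Suppose $j>j_0$ and $r\le1$. Apply Lemma \ref{lem:test} with $x=X_i$, $t=1/\tau$ and $\phi(y)=y^a\chi(y)$, where $\chi\in C_c^\infty$ equals one on $[-c_L,c_L]^d$. The cut-off equals one on the support of $\lambda_i$, so
\begin{equation}\label{eq:mom}
\big|\lambda_i\big((\cdot-X_i)^a\big)\big|\lesssim\tau^{-|a|}\sqrt{v_i},\qquad|a|\le\ua .
\end{equation}

(c) If $j\le j_0$ or $r>1$, use $|\lambda_i(f_0)|\le\|\lambda_i\|_1$ and (a), recalling that $h\asymp1$ for $j\le j_0$. Otherwise, expand $f_0$ at $X_i$. Its Taylor polynomial has degree $\underline\beta\le\ua$ and bounded coefficients, and the remainder is $O(h^\beta)$ on the support of $\lambda_i$. By \eqref{eq:mom} and (a),
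\[
|\lambda_i(f_0)|\lesssim\sqrt{v_i}\,\big(1+\tau^{-\alpha}+h^\beta r^{-\alpha}\big).
\]
This gives (c), because $h^{\beta-\alpha}\ge1$.

(d) The Lagrange property says that $p_{ik}-b_{ik}=\lambda_i(L_{ik})$. For $r\le1$, therefore, \eqref{eq:lag}, \eqref{eq:mom} and (b) give
\[
|p_{ik}-b_{ik}|\lesssim r^{-\ua}\sqrt{v_i}\lesssim r^{\alpha-\ua}\ell(r)^{1/2}\lesssim r^\kappa .
\]
For $r>1$, put $\mu=\sum_kb_{ik}\delta_{X_k}$. The kriging error is uncorrelated with the parents, so (a) and the decay of $K$ give
\[
\|\mu\|_1^2\lesssim\|\mu\|_\tau^2=\Cov\big(\mu(Z_{\tau\cdot}),Z_{\tau X_i}\big)
\le\|\mu\|_1\max_{X_k\in\pa(X_i)}|K(\tau X_k,\tau X_i)|\lesssim\|\mu\|_1\,r^{-\kappa}.\quad\qed
\]

\subsection{Proof of Lemma \ref{lem:stable}}
Let $P$ have rows $(p_{ik})_k$ on the layers $l>j_0$ with $\tau h_l\le1$, and zero rows on the remaining, earlier, layers. On a vector supported in one layer, $(I-P)^{-1}$ acts by extension by zero followed by successive operators $P_l$ with $l\ge j_0$. Hence $\|(I-P)^{-1}E_l\|_\infty\le\vartheta_n$ for every $l$. By Lemma \ref{lem:local}(d), the numbers $e_l=\|E_l(B-P)\|_\infty$, $l>j_0$, are dominated by two geometric series. Thus $\sum_{l>j_0}e_l\le c$, uniformly in $\tau$.

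Let $u$ be supported on $\N_j$, with entries bounded by one. Then $f=Gu$ vanishes before layer $j$, and
\[
f=(I-P)^{-1}\Big(u+\sum_{l>j}E_l(B-P)f\Big).
\]
Let $a_k$ be the maximum of $|f(x)|$ over the layers up to $k$. Since parents lie in earlier layers,
\[
a_k\le\vartheta_n\Big(1+\sum_{j<l\le k}e_la_{l-1}\Big).
\]
By induction, $a_k\le\vartheta_n\prod_{j<l\le k}(1+\vartheta_ne_l)\le\vartheta_ne^{c\vartheta_n}$. \qed

\subsection{Proof of Lemma \ref{lem:global}}
Let $k\ge j_0$ be the least integer with $h_k\le h$, so that $h_k\asymp h$. The projection $E=E_0+\dots+E_k$ has rank $O(h^{-d})$. For $j>k$ we have $\ell(\tau h_j)\lesssim(j-k)\,\ell(\tau n^{-1/d})$. The sums over $j>k$ below are therefore bounded by their first terms, up to constants, with $\ell(\tau n^{-1/d})$ in place of $\ell(\tau h_j)$.

In \eqref{eq:Delta}, take $g=GE(I-B)f_0$. It has the innovations of $f_0$ up to layer $k$, and zero innovations afterwards. By Lemma \ref{lem:local}(c),
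\[
g^T\Sigma^{-1}g=\sum_{j\le k}\sum_{X_i\in\N_j}\frac{\lambda_i(f_0)^2}{s^2v_i}
\lesssim\frac{1+\tau^{-2\alpha}h^{2\beta-2\alpha}}{s^2h^d}
=\frac{(\tau h)^{2\alpha}+h^{2\beta}}{\rho^2h^{2\alpha+d}} .
\]
Also $f_0-g=\sum_{j>k}GE_j(I-B)f_0$. By Lemmas \ref{lem:local}(b),(c) and \ref{lem:stable}, each entry of this vector is at most a constant times
\[
\tilde\vartheta_n\sum_{j>k}\ell(\tau h_j)^{1/2}\big((\tau h_j)^\alpha+h_j^\beta\big)\lesssim\Theta\big((\tau h)^\alpha+h^\beta\big).
\]
This proves \eqref{eq:bias}.

Next, write $\Sigma=\Sigma_1+\Sigma_2$, with $\Sigma_1=GEDG^T$. Compute $\tr S$ in an orthonormal basis adapted to the range of $\Sigma_1$. Use $S\preceq I$ on this range and $S\preceq\Sigma/\sigma^2$ on its orthogonal complement. This gives $\tr S\le\operatorname{rank}\Sigma_1+\tr\Sigma_2/\sigma^2$. For $j>k$, each row of $GE_j$ has Euclidean norm at most $\tilde\vartheta_n$, so Lemma \ref{lem:local}(b) yields
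\[
\tr S\lesssim h^{-d}+n\tilde\vartheta_n^2\rho^2\sum_{j>k}h_j^{2\alpha}\ell(\tau h_j)\lesssim h^{-d}+n\Theta^2\rho^2h^{2\alpha}.
\]
Choose $h=1\wedge(n\Theta^2\rho^2)^{-1/(2\alpha+d)}$ to obtain \eqref{eq:trace}. If this number is below $n^{-1/d}$, then \eqref{eq:trace} follows from $\tr S\le n$. \qed

\subsection{Proof of Lemma \ref{lem:cont}}
The exponent $C$ may change from line to line. For $X_i\in\N_j$, put $q_i=(\tau h_j\wedge1)^{-\alpha}\sqrt{v_i}$. Then $q_i\le n^C$: use $v_i\le1$ if $j\le j_0$ or $\tau h_j>1$, and Lemma \ref{lem:local}(b) with $J<n$ otherwise. Hence $\|B\|_\infty\le n^C$, by Lemma \ref{lem:local}(a). The identity $G=I+GB$ gives
\[
\|GE_j\|_\infty\le1+\|B\|_\infty\sum_{l>j}\|GE_l\|_\infty .
\]
Starting from Lemma \ref{lem:stable} and applying this for $j=j_0,\dots,0$, we get $\|G\|_\infty\le n^C$. Changing matrix norms costs a power of $n$, so $\|\Sigma\|\le n^C$.

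For the second claim we may now assume $|\theta-\theta'|\le n^{-a}$. Then $\delta:=|\ln(\tau/\tau')|\le n^a|\theta-\theta'|\le1$. With $c=2\alpha+d$, the weight in \eqref{eq:spec} changes by a factor between $e^{-c\delta}$ and $e^{c\delta}$ on passing from $\tau$ to $\tau'$. The same is true of every $\|\mu\|_\tau^2$, and hence of the minimum $v_i$. Mark quantities belonging to $\theta'$ by a prime. Since $\lambda_i'-\lambda_i$ is supported on the parents, Pythagoras' theorem gives
\[
\|\lambda_i'-\lambda_i\|_\tau^2=\|\lambda_i'\|_\tau^2-v_i\le(e^{2c\delta}-1)v_i .
\]
Lemma \ref{lem:local}(a) gives $\|\lambda_i'-\lambda_i\|_1\lesssim q_i\sqrt\delta$. Thus $B-B'$ and $D-D'$ have norm at most $n^C|\theta-\theta'|^{1/2}$. Conclude from $G-G'=G(B-B')G'$ and $\Sigma=GDG^T$. \qed

\section{Proofs of the results in Section \ref{sec:bnp}}

\subsection{Proof of Theorem \ref{thm:main}}
The posterior is $N(SY,\sigma^2S)$, and $0\preceq S\preceq I$. Therefore
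\[
\E_{f_0}\int|f-f_0|^2\,d\Pi(f\mid\D_n)=|(I-S)f_0|^2+\sigma^2\tr S^2+\sigma^2\tr S\le\Delta+2\sigma^2\tr S .
\]
Both $\Delta$ and $\tr S$ are at most $n$, which settles the case $\epsilon_n\ge1$. Suppose $\epsilon_n<1$, and put $h=(n\Theta^2\rho^2)^{-1/(2\alpha+d)}$. The three terms of \eqref{eq:rate} are exactly
\[
\Theta(\tau h)^\alpha,\qquad\Theta h^\beta,\qquad\Theta\rho h^\alpha .
\]
The second shows that $h<1$. The third shows that $h^{-d}=n(\Theta\rho h^\alpha)^2\le n\epsilon_n^2<n$. So Lemma \ref{lem:global} applies, and gives
\[
\Delta\lesssim n\Theta^2\big((\tau h)^{2\alpha}+h^{2\beta}\big)\lesssim n\epsilon_n^2,\qquad\tr S\lesssim h^{-d}\le n\epsilon_n^2 .
\]
The last assertion follows from Markov's inequality. \qed

\subsection{Proof of Proposition \ref{prop:sigma}}
Let $\sigma_0^2$ be the true variance, and form $S$ and $\Delta$ with $\sigma=1$. For $\sigma$ in a fixed interval $[a,b]\subset(0,\infty)$, the eigenvalues of $S$ and $I-S$ change only by bounded factors. The posterior mean of $|f-f_0|^2$ given $\sigma$ is therefore $O(\Delta+|S\eps|^2+\tr S)$, uniformly on $[a,b]$. This has expectation $O(n\epsilon_n^2)$ by the preceding proof. It remains to choose $[a,b]$ with posterior mass tending to one.

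Let $\omega_l$ be the eigenvalues of $\Sigma$, and $y_l$ the coordinates of $Y$ in an orthonormal eigenbasis. The $y_l$ are independent normal variables of variance $\sigma_0^2$. The marginal likelihood of $\sigma$ is proportional to $e^{-H(\sigma)/2}$, where
\[
H(\sigma)=\sum_l\Big(\ln\frac{\omega_l+\sigma^2}{\omega_l+1}+\frac{y_l^2}{\omega_l+\sigma^2}\Big).
\]
With probability tending to one, $H\le C_1n$ on a fixed compact set of positive prior mass. Take $a\le1$ and $b\ge2$. Since $\tr S=o(n)$, at least $n/2$ of the $\omega_l$ are below $a^2$ for large $n$. For $\sigma>b$, this gives $H\ge(n/2)\ln(b^2/2)$. For $\sigma<a$, use $\ln w+y^2/(2w)\ge\ln(y^2/2)$ when $\omega_l\le1$, and bound the logarithm below by $-\ln2$ otherwise. With probability tending to one, for all $\sigma<a$,
\[
H\ge-n\ln4-\sum_l(\ln y_l^2)^-+\frac1{4a^2}\sum_{\omega_l\le a^2}y_l^2\ge\Big(\frac{\sigma_0^2}{16a^2}-C\Big)n .
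\]
Here we used that the negative parts $(\ln y_l^2)^-$ have bounded second moments, as the $y_l$ have bounded densities. For small $a$ and large $b$, we get $H\ge(C_1+1)n$ outside $[a,b]$, as required. \qed

\subsection{Proof of Theorem \ref{thm:adapt}}
Dividing the data and the process by $\sigma$, we may take $\sigma=1$; only constants change. On $T$ we have $\Theta^2\lesssim\Lambda_n$, and Lemma \ref{lem:cont} applies. Write $u=f-f_0$, and for $0<t\le1$ put $S_t=t\Sigma(I+t\Sigma)^{-1}$. Note that $S_t$ is the matrix $S$ for the parameters $(\tau,s\sqrt t)$. Completing the square gives
\begin{equation}\label{eq:gauss}
\int e^{\eps^Tu-t|u|^2/2}\,dN(0,\Sigma_\theta)(f)=\det(I+t\Sigma_\theta)^{-1/2}e^{W_t(\theta)},
\end{equation}
where, with $y=f_0+\eps/t$,
\[
W_t=\frac{|\eps|^2}{2t}-\frac t2y^T(I-S_t)y=\frac{\eps^TS_t\eps}{2t}-\eps^T(I-S_t)f_0-\frac t2f_0^T(I-S_t)f_0 .
\]
For $t=1$, \eqref{eq:gauss} is the marginal likelihood ratio $m_\theta$, which has expectation one. The denominator of the posterior is $m=\int m_\theta\,d\pi(\theta)$.

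\medskip\noindent\textbf{Step 1: the denominator.}
Let $\theta\in T_0\cap T$. Taking $h=n^{-1/(2\beta+d)}$ in \eqref{eq:bias} gives $\Delta\lesssim N_n\Lambda_n$. By \eqref{eq:trace} and $\tr S_t\le t\tr\Sigma\le tn^C$,
\[
\ln\det(I+\Sigma)=\int_0^1\tr S_t\,\frac{dt}t\lesssim\int_0^1\big(1\wedge tn^C+t^{\frac d{2\alpha+d}}N_n\Lambda_n\big)\frac{dt}t\lesssim N_n\Lambda_n .
\]
Hence $\ln m_\theta\ge-CN_n\Lambda_n-\eps^T(I-S)f_0$. If $L\ge C_0+1$, then $\pi(T_0\cap T)\ge\frac12e^{-C_0N_n\Lambda_n}$ for large $n$. Apply Jensen's inequality to $\pi$ conditioned on $T_0\cap T$. The average of $\eps^T(I-S)f_0$ is a centered normal variable with variance at most $\sup_{T_0\cap T}\Delta\lesssim N_n\Lambda_n$. So, with probability tending to one,
\begin{equation}\label{eq:den}
m\ge e^{-C_1N_n\Lambda_n},
\end{equation}
where $C_1\ge C_0$ does not depend on $A$ or $L$. Fix $L=C_1+1$. Since $\E\int_{T^c}m_\theta\,d\pi=\pi(T^c)$, Markov's inequality and \eqref{eq:den} show that $\Pi(T^c\mid\D_n)\to0$ in probability.

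\medskip\noindent\textbf{Step 2: the numerator.}
Constants may now depend on $A$. By \eqref{eq:gauss} with $t=1/2$,
\begin{equation}\label{eq:num}
\int_{|u|>R}e^{\eps^Tu-|u|^2/2}\,dN(0,\Sigma_\theta)(f)\le e^{-R^2/4+W_{1/2}(\theta)}.
\end{equation}
Let $z=(I-S_{1/2})f_0$, and let $w$ be a unit vector with $z=|z|w$. Then
\[
W_{1/2}\le\eps^TS_{1/2}\eps-|z|\,\eps^Tw-|z|^2/4\le\eps^T(S_{1/2}+ww^T)\eps .
\]
The last matrix has eigenvalues in $[0,2]$. The chi-squared moment generating function and \eqref{eq:trace} give, for $\theta\in T$,
\[
\E e^{W_{1/2}(\theta)/8}\le e^{(1+\tr S_{1/2})/4}\le e^{CN_n\Lambda_n^2}.
\]
By Lemma \ref{lem:cont}, there are at most $n^C$ points of $T$ whose covariance matrices approximate every $\Sigma_\theta$, $\theta\in T$, within $1/n$. The first formula for $W_t$ and the resolvent identity show that such an approximation changes $W_{1/2}$ by at most $|f_0+2\eps|^2/n=O_P(1)$. A union bound over these points gives $\sup_TW_{1/2}\le C_2N_n\Lambda_n^2$ with probability tending to one.

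Take $R^2=M^2N_n\Lambda_n^2$, with $M^2/4>C_1+C_2$. By \eqref{eq:den} and \eqref{eq:num}, the posterior mass of $\{\theta\in T,\ |u|>R\}$ tends to zero in probability. Finally, $R/\sqrt n=Mn^{-\beta/(2\beta+d)}\Lambda_n$. \qed

\subsection{Proof of Corollary \ref{cor:adapt}}
The normalizing integral lies between $e^{-CN_n}$ and $C$. The interval $\rho_n\le\tau^\alpha\le2\rho_n$ has length bounded below, and $H_n\lesssim N_n$ on it. So $\pi(T_0)\ge e^{-C_0N_n}$ for some $C_0$. On $T^c$ we have $H_n\ge cA^{2d/(2\alpha+d)}N_n\Lambda_n$, while $\int e^{-H_n/2}\lesssim1$. The bound on $\pi(T^c)$ therefore holds for any given $L$ once $A$ is large. \qed

\section{Proofs for the examples in Section \ref{sec:disc}}

\subsection{Proof for Example \ref{ex:int}}
For $\alpha=1$, we have $1-K(0,x)\sim\frac12x^2\ln(1/x)$ as $x\downarrow0$. Fix $n$ and let $\tau\to0$, with $s=1/\tau$. The weights $b_{ik}$ stay bounded and every $s^2v_i$ tends to infinity. Hence $\Sigma^{-1}\to0$ and $S\to I$. Choose $\tau_n\le1/n$ so small that $S\succeq I/2$. Then the posterior mass of any $\|\cdot\|_{2,n}$-ball of radius $1/2$ tends to zero. \qed

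\subsection{Proof for Example \ref{ex:hyper}}
Here $K(x,y)=e^{-|x-y|}$, $\rho_n=1$ and $N_n=\sqrt n$. Give mass $1-e^{-c\sqrt n}$ to $\theta_1=(1,1)$ and mass $e^{-c\sqrt n}$ to $\theta_2=(\tau,s)$. Take $s^4=c/\sqrt n$, and $\tau$ so large that $\tau^{1/2}s>1$ and $\|\Sigma_{\theta_2}-s^2I\|\le n^{-2}$. All four bounds hold for large $n$.

At $\theta_1$, the column of $G$ belonging to $x\in\N_q$ equals $e^{-(y-x)}$ for $y\in[x,x+n^{-1/2})$, and vanishes elsewhere. These $\sqrt n/2$ columns are orthogonal, their squared norms are of order $\sqrt n$, and their innovation variances are of order $n^{-1/2}$. So at least $\sqrt n/2$ of the eigenvalues $\omega_l$ of $\Sigma_{\theta_1}$ exceed a positive constant. Thus
\[
\E\sqrt{m_{\theta_1}}=\prod_l(1+\omega_l)^{1/4}(1+\omega_l/2)^{-1/2}\le e^{-c_1\sqrt n},
\]
and $m_{\theta_1}\le e^{-c_1\sqrt n}$ with probability tending to one. On the other hand,
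\[
\ln m_{\theta_2}=-\frac n2\ln(1+s^2)+\frac{s^2|\eps|^2}{2(1+s^2)}+o_P(1)\ge-\frac c2\sqrt n-O_P(n^{1/4}).
\]
For $c<c_1/2$, the posterior mass of $\theta_2$ tends to one. Given $\theta_2$, the posterior covariance is of order $s^2I$, so $\|f\|_{2,n}\gtrsim n^{-1/8}$ with posterior probability tending to one.

If a density is wanted, spread the atoms over neighborhoods that are small enough for each $n$. Put mass $e^{-c\sqrt n}$ of the first atom in $T_0$ and the rest of it in $\{\tau^{1/2}s\le1\}$. By continuity of $\Sigma_\theta$, the argument is unchanged. \qed

\end{document}
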